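# A Compositional Encoding of the Full Pi-Calculus in Pure Mobile Ambients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pure Mobile Ambients can enter, leave and open one another, but have no communication and no substitution. Zimmer encoded the choice-free pi-calculus in a variant with co-capabilities, and left the case of the original calculus open. We settle it, and for the full pi-calculus with mixed choice, matching and arbitrary replication. Our encoding is compositional, has linear size, maps parallel composition to parallel composition, and needs no surrounding context. Every process is weakly reduction bisimilar to its translation, with success and divergence preserved in both directions. On replication-free terms the encoding also preserves distributability, so the separation of the two calculi stated by Peters and Nestmann does not hold for that fragment.

## 1. Introduction

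There are two standard accounts of mobility in process calculi. In the pi-calculus, names move between processes. In Mobile Ambients [CG00], processes move in a tree of named locations. Cardelli and Gordon encode the asynchronous pi-calculus in ambients, but only after adding primitives for communication. This leaves a basic question: can movement alone express the passing of names?

Zimmer [Zim03] gave a positive answer for pure *Safe* Ambients [LS03], where every move needs the consent of the ambient it affects. His source calculus has no choice operator, and he left the original ambient calculus unsettled. To our knowledge, no encoding of even the asynchronous pi-calculus in pure Mobile Ambients has been given.

In this paper we encode the full pi-calculus in pure Mobile Ambients. The encoding meets Gorla's criteria [Gor10a], with weak reduction bisimilarity as the target equivalence. It also has two properties that these criteria do not demand. It is homomorphic for parallel composition, and every reachable state of a translation is bisimilar to a reachable state of the source.

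### 1.1 Background: Pure ambients

An ambient n[P] is a location named n with contents P. There are three reduction axioms:

```
n[in m.P | Q] | m[R]    →  m[n[P | Q] | R]
m[n[out m.P | Q] | R]   →  n[P | Q] | m[R]
open n.P | n[Q]         →  P | Q
```

None of them substitutes one name for another. Moreover, an ambient cannot refuse a visitor, and it does not notice that one has arrived.

### 1.2 Construction: Name passing

Like Zimmer, we represent the binding of a variable x to a value v by an ambient named x, which redirects visiting messages to v. The difficulty is to pair one sender with one receiver when nobody can be kept out and no process manages the channel.

We let any number of receivers enter a message. A single token inside the message selects one of them. Once the values have been handed over, the message is dissolved in a private place and the other receivers return unchanged. A receiver tries again only when another one has succeeded, so no divergence is introduced.

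### 1.3 Construction: Mixed choice

Of several sibling ambients a[in a.P], all but one will move. We use this to start exactly k−1 merging processes when k sums are present. They combine the sums into a binary tree, and the root of each subtree computes the redexes among its leaves.

A root has one lock, which is taken either by a further merge or by one of these redexes. Taking it for a redex is the only step that represents a source reduction. The remaining sums of that tree then start afresh.

### 1.4 Related work

*Name passing in ambient calculi.* The encodings of the asynchronous pi-calculus in [CG00, LS03, Gor10b] use communication in the target. Zimmer's encoding [Zim03] is the closest to ours, and we take from it the redirecting ambients and the use of an intermediate calculus. We also use the renaming idiom of [CG00]. Matching has been encoded in ambients with communication [Vig04]. Pure ambients are Turing complete [CG00, BZ04, MP05], but that does not provide a compositional encoding. The opposite direction is treated in [CZ07, Bro18].

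*Mixed choice.* Palamidessi [Pal03] showed that mixed choice breaks symmetries which the asynchronous pi-calculus cannot break. Phillips and Vigliotti [PV06, PV08] showed that the capability `in` can break symmetries too, and our merging protocol rests on this observation. Nestmann [Nes00] studies encodings of choice by locks. Peters and Nestmann [PN12] match summands in a tree of coordinators, one for each parallel operator. Our tree has a similar role, but is assembled at run time, so parallel composition needs no coordinator. Replacing transmitted names by private servers follows Boreale [Bor98].

*Separation.* Peters and Nestmann [PN18] state that there is no good and distributability-preserving encoding of the pi-calculus with mixed choice in Mobile Ambients. We return to this in Section 5.

### 1.5 Results and outline

Section 2 defines the calculi, among them an intermediate calculus called the *core*, and gives a proof method. Section 3 encodes the pi-calculus in the core, and Section 4 encodes the core in pure ambients. Section 5 combines the two into the main result, Theorem 5.1. The case analysis for the ambient protocols is in Appendix A.

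## 2. Definitions

All three calculi contain inert *success constants* ω. We write X↓ω if ω occurs in X outside all prefixes. We write ⇒ for the reflexive and transitive closure of →, and X⇓ω if X ⇒ X′ for some X′ with X′↓ω. A process *diverges* if it has an infinite reduction sequence.

Structural congruence ≡ always includes alpha-conversion, the commutative monoid laws for | and 0, the law (νa)0 ≡ 0, exchange of restrictions, and scope extrusion. Reduction is closed under ≡, restriction and parallel composition.

### 2.1 The pi-calculus

**Definition 2.1 (Pi-calculus, cf. [SW01]).** Let φ range over finite sequences of matches [a=b]. Prefixes and processes are

```
μ ::= a⟨b⟩ | a(x) | τ
P ::= 0 | ω | φ₁μ₁.P₁ + … + φₙμₙ.Pₙ | (P | P) | (νa)P | !P        (n ≥ 1)
```

Structural congruence includes !P ≡ P | !P. A summand is *enabled* if all its matches have the form [a=a]. A *redex* is either an enabled τ-summand, or a pair of enabled summands a⟨b⟩.P and a(x).Q in two different sums. In the first case the sum reduces to the continuation. In the second the two sums reduce to P | Q{b/x}.

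Let U be homomorphic for parallel composition and restriction, let it leave 0, ω and sums unchanged, and let U(!P) = !P | U(P) | U(P). Then U(P) ≡ P. A subterm is *exposed* if it lies outside all prefixes and replications.

**Lemma 2.2.** *If P → P′, then contracting some redex among the exposed sums of U(P) gives a process structurally congruent to P′. If P↓ω, then ω is exposed in U(P).*

*Proof.* Up to ≡, a reduction contracts a redex in a finite unfolding of P. The redex involves at most two sums, and so at most two copies of any replication. The other copies can be folded back, and missing copies can be unfolded. The second claim is immediate by induction on P. ∎

### 2.2 Pure ambients

**Definition 2.3 (Pure Mobile Ambients [CG00]).** The processes are

```
P ::= 0 | ω | (P | P) | (νn)P | !P | n[P] | in n.P | out n.P | open n.P
```

Structural congruence includes !P ≡ P | !P, !0 ≡ 0, and (νn)m[P] ≡ m[(νn)P] for n ≠ m. Reduction is given by the axioms of Section 1.1, and may also take place inside ambients.

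### 2.3 The core

The core extends the local asynchronous pi-calculus [MS04] with locks, duels and an equality test. It has four disjoint kinds of names: *channels* c, *rooms* h, *locks* l and *atoms* a. Variables x are distinct from names, and stand for channels or rooms. We let u and v range over channels, rooms and variables.

**Definition 2.4 (Core).** Besides 0, ω, parallel composition, and restriction of channels, locks and atoms, the core has the forms

```
u⟨ṽ⟩       c(x̃).P       !c(x̃).P         communication
free l     take l.P     take• l.P       locks
duel.P                                  duels
put(u,a)   (νh)(Q | test h.P)           equality tests
```

Its reductions are

```
c⟨ñ⟩ | c(x̃).P                   →  P{ñ/x̃}
c⟨ñ⟩ | !c(x̃).P                  →  P{ñ/x̃} | !c(x̃).P
free l | take l.P               →  P
free l | take• l.P              →  P
duel.P | duel.Q                 →  P | duel.Q
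put(h,a) | put(h,a) | test h.P  →  put(h,a) | put(h,a) | P
```

We consider processes without free variables or free rooms, so every room is created together with its only test. We also require them to be well sorted [Mil93]. Thus arities agree, the subject of an output is a channel, and the target of a `put` is a room. Note that the subject of an input is never a variable.

### 2.4 Correctness

**Definition 2.5 (Bisimilarity).** Let ≈ be the largest symmetric relation on the processes of the three calculi such that X ≈ Y implies the following.

1. If X → X′, then Y ⇒ Y′ for some Y′ with X′ ≈ Y′.
2. If X⇓ω, then Y⇓ω.
3. If X diverges, then Y diverges.

This is an equivalence relation. To establish it we divide steps into *marked* and *unmarked* ones. All steps of the pi-calculus are marked. In the core the marked steps are those of `take•`, and in ambients they are those of the capabilities that translate `take•`. Marks have no operational effect. A process is *stable* if it has no unmarked step.

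A *run* of X is a finite sequence of steps from X. In the core and in ambients a step records which subterms take part, so that they can be traced along a run. In the pi-calculus a step is just a reduction, taken up to ≡.

**Definition 2.6 (Implementation).** Y *implements* X if there is a map α from runs of Y to runs of X that preserves the empty run and satisfies the following.

- **(I1)** Extending a run R by a marked step extends α(R) by one marked step. Extending R by an unmarked step extends α(R) by one unmarked step or leaves it unchanged.
- **(I2)** No infinite sequence of steps extending R leaves α(R) unchanged.
- **(I3)** If R ends in a stable process, then so does α(R), and every marked step extending α(R) is the image of a marked step extending R.
- **(I4)** Let R end in Y′ and α(R) in X′. Then Y′↓ω implies X′↓ω, and the converse holds if Y′ is stable.

**Lemma 2.7.** *Implementation is transitive. If Y implements a pi-calculus process P, then Y ≈ P.*

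*Proof.* Each of the four conditions is preserved by composition of maps.

For the second claim, relate the end of each run R to the end of α(R). The pi-calculus has no unmarked steps. Hence, by (I1) and (I2), unmarked steps leave α unchanged and cannot continue forever. So R extends to a run with a stable end and the same image.

By (I3) and (I4), every reduction and every success of the source is matched from that stable end. By (I1) and (I4), every step and every success of the target is matched in the source.

An infinite target sequence contains infinitely many marked steps, and so gives an infinite source sequence. Conversely, each source step is matched by at least one target step. ∎

## 3. From the Pi-Calculus to the Core

### 3.1 The translation

A source name a is translated to an atom a and a channel a\*. Two further channels, z and `used`, are reserved. All other auxiliary names below are fresh.

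Source names are only ever compared. To compare two of them, we put each into a room together with the names that it stands for.

```
Name(a,h)      =  put(h,a) | a*⟨h⟩
If(ε, Q)       =  Q
If([a=b]φ, Q)  =  (νh)( Name(a,h) | Name(b,h) | test h.If(φ,Q) )
```

A collection of sums is accessed through an *interface* I = (o,i,t,r) of four channels. Requests on o, i and t list its output summands, its input summands and its redexes. A message on r restarts its sums. We write Iₖ = (oₖ,iₖ,tₖ,rₖ).

```
Offer(I) = (ν l lost e f)( free l | z⟨e⟩
         | e(k).( take l.k⟨I⟩ | lost().(νI′)k⟨I′⟩ )
         | t⟨f⟩ | !f(g).take• l.( lost⟨⟩ | g⟨r⟩ ) )

Merge    = z(e₁).z(e₂).(ν k₁ k₂)( e₁⟨k₁⟩ | e₂⟨k₂⟩
         | k₁(I₁).k₂(I₂).(νI)( Node(I,I₁,I₂) | Offer(I) ) )

Node(I,I₁,I₂) = !o(f).( o₁⟨f⟩ | o₂⟨f⟩ ) | !i(f).( i₁⟨f⟩ | i₂⟨f⟩ )
         | !t(f).( t₁⟨f⟩ | t₂⟨f⟩ | Cross(o₁,i₂,f) | Cross(o₂,i₁,f) )
         | r().( r₁⟨⟩ | r₂⟨⟩ )

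Cross(o,i,f) = (νf₁)( o⟨f₁⟩ | !f₁(s₁,p,g₁).
               (νf₂)( i⟨f₂⟩ | !f₂(s₂,g₂).
               (νh)( s₁⟨h⟩ | s₂⟨h⟩ | test h.
               (νg)( f⟨g⟩ | g(k).(νk′)( g₁⟨k′⟩ | k′().g₂⟨p,k⟩ ) ))))
```

**Definition 3.1 (Pi-calculus to core).** The translation ⟦·⟧ is homomorphic for 0, ω and parallel composition. The other clauses are

```
⟦(νa)P⟧ = (ν a a*)⟦P⟧

⟦!P⟧    = (ν q w)( q⟨⟩ | q⟨⟩ | !w().( q⟨⟩ | used⟨⟩ )
                 | !q().(ν used)( ⟦P⟧ | used().w⟨⟩ ) )

⟦Σⱼ φⱼμⱼ.Pⱼ⟧ = (ν o i t r alive s̃ p̃ g̃)( Πⱼ Gⱼ
          | !o(f). Π{μⱼ an output} If(φⱼ, f⟨sⱼ,pⱼ,gⱼ⟩)
          | !i(f). Π{μⱼ an input}  If(φⱼ, f⟨sⱼ,gⱼ⟩)
          | !t(f). Π{μⱼ = τ}       If(φⱼ, f⟨gⱼ⟩)
          | alive⟨⟩ | r⟨⟩
          | !r().alive().( alive⟨⟩ | Offer(o,i,t,r) | duel.Merge ) )
```

Here Π is parallel composition. With Fire(k,Q) = alive().( k⟨⟩ | used⟨⟩ | Q ), the process Gⱼ is

```
gⱼ(k).Fire(k,⟦Pⱼ⟧)                                          if μⱼ = τ

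!sⱼ(h).Name(a,h) | !pⱼ(h).Name(b,h) | gⱼ(k).Fire(k,⟦Pⱼ⟧)    if μⱼ = a⟨b⟩

!sⱼ(h).Name(a,h)
  | gⱼ(y,k).Fire(k, (ν x x*)( !x*(h).y⟨h⟩ | ⟦Pⱼ⟧ ))         if μⱼ = a(x)
```

In the last case the source name x becomes a restricted atom, like any other bound source name.

The translation is well sorted. Let N be the sort of channels that carry nothing, and K the sort of channels that carry a room. Then a\*, sⱼ and pⱼ have sort K. The channel gⱼ carries (K,N) for an input summand and N otherwise. The channels r, q, w, `alive`, `lost` and `used` have sort N, and the remaining sorts are determined by these. No input has a variable as its subject.

**Example 3.2.** Consider (a⟨c⟩.ω₁ + b(x).0) | (b⟨c⟩.ω₂ + a(x).0). Each sum makes an offer and starts a duel. Exactly one duel proceeds, and its merger takes the locks of both offers. The new node finds two redexes, which compete for the lock of the new offer. Both outcomes remain possible until one of them takes that lock.

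### 3.2 Names and interfaces

For the rest of this section we fix a run of ⟦P⟧, and take all names created by restrictions to be distinct. A *sum* now means an instance of a translated sum that has become unguarded.

When an input a(x) receives the channel pⱼ of an output with object b, we call x an *alias* and b its *parent*. Free and restricted source names are *roots*. A parent is older than its aliases, so the names form a forest. Let ρ(a) be the root above a. Enabled summands and redexes are always understood after applying ρ.

We say that a request *yields* a collection of messages if it causes only finitely many steps, produces only these messages as results, and has produced all of them whenever the state is stable.

**Lemma 3.3.** *Name(a,h) yields put(h,a′) once for each a′ on the path from a to ρ(a). Consequently, a test that compares a and b proceeds only if ρ(a) = ρ(b), and in that case it has proceeded whenever the state is stable.*

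*Proof.* By induction on the depth of a. If a is a root, there is no input on a\*. If a is an alias with parent b, two replicated inputs turn a\*⟨h⟩ into Name(b,h).

Each room receives exactly two such requests. A path has no repeated name, and two paths meet exactly when they have the same root. ∎

The interface of a sum *covers* that sum. The interface of a node covers the sums covered by its two children. The fresh interface I′ in Offer has no inputs and covers nothing.

An *action* for a redex is a channel g of the following kind. For a τ-summand, g is its channel gⱼ. For a communication, g is a channel created by Cross from the channels of its two summands. Thus a message g⟨k⟩ makes the summands of the redex execute Fire one after the other, passes the object of the output to the input, and then sends k⟨⟩.

**Lemma 3.4.** *Let I be an interface that covers no sum twice.*

1. *A request o⟨f⟩ yields f⟨sⱼ,pⱼ,gⱼ⟩ for each enabled output summand of a covered sum.*
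2. *A request i⟨f⟩ yields f⟨sⱼ,gⱼ⟩ for each enabled input summand of a covered sum.*
3. *A request t⟨f⟩ yields, for each redex among the covered sums, a message f⟨g⟩ where g is an action for it.*

*Proof.* By induction on the construction of I. All inputs on o, i and t are replicated, so different requests do not interfere. The empty interface is trivial, and for a sum we use Lemma 3.3.

At a node, (1) and (2) follow from the induction hypothesis. For (3), a redex either lies within one child, or has its output in one child and its input in the other. Redexes of the first kind are reported through t₁ and t₂. The two instances of Cross examine every pair of enabled summands of the second kind, and by Lemma 3.3 report those whose subjects have the same root. ∎

### 3.3 Sums and offers

An *offer* is an unguarded instance of Offer(I). It covers what I covers, and e is its *handle*. It is *open* as long as `free l` is present. Afterwards it is *seized* if `take` consumed the lock, and *won* if `take•` did. Locks are never returned. A merger that claims the handle therefore gets at most one answer: the interface I if the offer is seized, and an empty interface if it is won.

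A sum *dies* when an offer is won by an action whose redex involves that sum. Until then it is *live*. A sum *enters* each time it unguards Offer(o,i,t,r) | duel.Merge.

**Lemma 3.5 (Invariant).** *No interface covers a sum twice. Every live sum has exactly one message alive⟨⟩, has all its inputs on g̃ intact, and is in exactly one of the following situations.*

- *(a) It is covered by exactly one open offer.*
- *(b) It is covered by exactly one seized offer whose merger has not yet built its node.*
- *(c) Exactly one restart is on its way to it.*

*A dead sum is never in situation (a) or (b), and never enters again.*

In (c), the restart is awaiting the end of a winning action, or travelling down the channels r of the tree, or waiting at the prefix alive().

*Proof.* By induction on the run. A new sum is in (c). We consider the steps that change a situation.

**Entry.** The sum consumes its restart, restores alive⟨⟩, and passes from (c) to (a).

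**Seizing.** All sums covered by the offer pass from (a) to (b).

**Building a node.** Each of the two interfaces is empty or comes from a seized offer, and the two offers are different. By (b) they cover disjoint sets of sums. These sums pass to (a).

**Winning.** By Lemma 3.4, the action belongs to a redex among the covered sums. These were all in (a). So they were live, had no restart pending, and were covered by no other open offer. Hence nothing competes with Fire for the messages alive⟨⟩ of the sums that die, and the action can run to completion.

Only after consuming these messages does the action send r⟨⟩. An interface of a node is handed to at most one merger, and only if its own offer is not won. So no node of the tree has been restarted before, and the restart reaches every covered sum once. The survivors are thus in (c). At a dead sum the restart waits forever for alive⟨⟩. ∎

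**Lemma 3.6.** *In a stable state every winning action has been completed. If there are live sums, then a single open offer covers all of them.*

*Proof.* By the proof of Lemma 3.5, an unfinished action has an unmarked step, and so does a restart on its way to a live sum. Hence all actions are complete and no sum is in (c).

Consider an offer whose handle has been sent a request. If it is open, the step `take l` is enabled. Otherwise its answer is, or can be, delivered. So in a stable state a merger that has received two handles has built its node, and no sum is in (b).

Suppose that there have been k ≥ 1 entries. A duel step always leaves one duel behind, and any two duels can interact. So exactly k−1 mergers have started. Let m of them have built their nodes. Then k+m handles have been sent on z, and these m mergers have consumed 2m of them, which leaves k−m.

Each of the other k−1−m mergers holds at most one handle. Hence some handle is still on z. Any of these mergers could receive it, so by stability there are none. Thus m = k−1, and just one offer is unclaimed. The claimed offers are not open. All live sums are in (a), and so they are covered by the unclaimed offer. ∎

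### 3.4 Replication and termination

A message on q starts a *copy* (ν used)(⟦Q⟧ | used().w⟨⟩) of the body of a replication !Q. The copy is *watched* as long as its input on `used` is present.

**Lemma 3.7.** *In a stable state every replication has exactly two watched copies. A watched copy of Q, together with the copies that its replications have started, recursively, consists of the exposed components of U(Q). All its sums are live.*

*Proof.* For each replication, the total number of messages on q, messages on w and watched copies is always two. In a stable state there are no such messages.

In a watched copy no message has been sent on `used`, since it would still be present and could be received. By Lemma 3.6, every dead sum has sent such a message. So none of the sums of the copy is dead. Likewise, none of its replications has received a message on w. Each of them has therefore started just its two initial copies, and both are watched. The claim follows by induction on Q. ∎

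**Lemma 3.8.** *No reachable state has an infinite sequence of unmarked steps.*

*Proof.* No offer is won in such a sequence. So Fire is executed finitely often, each time starting one continuation and sending one message on `used`.

A message on `used` causes at most one new copy, and at most one further message on the channel `used` of the enclosing copy. A copy has only finitely many enclosing copies. Starting ⟦Q⟧ sends nothing on `used`, and requests copies only of proper subterms of Q. Hence finitely many copies and sums are started.

A sum enters once initially, and at most once for each won offer. So there are finitely many entries, duels, mergers and offers. Each offer makes one request on t, which causes finitely many steps by Lemma 3.4. Every remaining step belongs to one of finitely many merges, actions and restarts, each of finite length. ∎

### 3.5 Correctness of the translation

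**Theorem 3.9.** *⟦P⟧ implements P.*

*Proof.* Call the continuation of a summand *pending* from the moment its redex wins an offer until Fire unguards it. We choose the alias of a pending input, and record its parent, at the moment of winning.

The *reading* of a run is obtained as follows. Take the parallel composition of the source terms of all live sums, started replications, unguarded success constants and pending continuations. Apply ρ, and restrict the roots that are not free in P. The reading of the empty run is P, up to ≡. We let α record how the reading changes.

**(I1).** An unmarked step affects the reading only if it unguards a pending continuation or starts a copy. The first splits a process into its components, and the second applies !Q ≡ Q | !Q. Both preserve the reading up to ≡.

At a marked step, Lemmas 3.4 and 3.5 give a redex among live sums. These sums are replaced by their continuations. For a communication of b to x we have ρ(x) = ρ(b). This is exactly the contraction of that redex in the reading.

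**(I2).** This is Lemma 3.8.

**(I3).** In a stable state nothing is pending. Let Q be the part of the reading that lies outside all watched copies. No sum in a watched copy has reduced, so the names restricted in such a copy occur nowhere else in the reading. By Lemma 3.7, the reading is therefore U(Q), up to the laws for parallel composition and restriction.

By Lemma 2.2, every reduction of the reading contracts a redex among the live sums. By Lemma 3.6, one open offer covers these sums. By Lemma 3.4, that offer has received an action for the redex, and has a process `take• l.(…)` waiting for it. This gives the required marked step.

**(I4).** An unguarded success constant is part of the reading. In a stable state the converse follows from Lemma 2.2, since the reading is U(Q). ∎

## 4. From the Core to Pure Ambients

Every core name and variable becomes an ambient name. We reserve eleven further names:

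```
msg  rcv  agent  tok  go  win  box  val  next  bin  duel
```

The names d, m, n and q below are fresh.

A message travels in a *packet*, which is an ambient named `msg`. The process Go(u) takes a packet to the address u.

```
Go(h) = in h

Go(x) = in x.open agent.out x.H
        where H = (νn)( n[out msg.tok[out n.in x]] | in n.out n.go[] )

Go(c) = (νn)( n[out msg | Z] | in n.( c[out msg.open msg.out n.W] | in c ) )
        where Z = bin[open c.out n]  and  W = open go.in n.in bin
```

The binding of a variable x to v is a *cell* x[D(v)], where

```
A(v) = agent[in msg.open go.Go(v)]
D(v) = A(v) | !open tok.A(v)
```

A packet addressed to x visits the cell, where an agent gives it the route to v. The cell makes its next agent only when a token reports that the packet has left. A packet addressed to a channel c turns itself into a *shell*, which is an ambient named c that receivers can enter.

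The sender and the selected receiver build the new cells inside the shell, using the following processes. The name d signals that the continuation of the receiver may start.

```
Snd(ε)    = go[]
Snd(v ṽ)  = val[in box | D(v)] | open next.Snd(ṽ)

Rcv(ε)    = d[]
Rcv(x x̃)  = box[open val.( x[out box.open box.next[out x.Rcv(x̃)]] | in x )]

B(ṽ)      = win[in rcv] | open next.Snd(ṽ)

In(c,x̃,Q) = (ν d x̃)( rcv[!in c | open win.J] | open d.Q )
            where J = (νm)( m[out rcv] | in m.next[out rcv.out m.Rcv(x̃)] )
```

**Definition 4.1 (Core to ambients).** The translation ⦇·⦈ is homomorphic for 0, ω, parallel composition and restriction. The other clauses are

```
⦇u⟨ṽ⟩⦈       = msg[Go(u) | B(ṽ)] | open bin
⦇c(x̃).P⦈     = In(c, x̃, ⦇P⦈)
⦇!c(x̃).P⦈    = (νq)( q[] | !open q.In(c, x̃, q[] | ⦇P⦈) )
⦇free l⦈     = l[]
⦇take l.P⦈   = open l.⦇P⦈
⦇take• l.P⦈  = open l.⦇P⦈                  (this capability is marked)
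⦇duel.P⦈     = (νd)( duel[in duel.d[!out duel]] | open d.⦇P⦈ )
⦇put(u,a)⦈   = msg[Go(u) | a[in a.next[!out a]]]
⦇test h.P⦈   = (νd)( h[!open msg | open next.d[out h]] | open d.⦇P⦈ )
```

Continuations never move. They wait at top level behind an `open`, so success constants never occur inside ambients.

**Theorem 4.2.** *For every core process P, ⦇P⦈ implements P.*

*Proof.* Four kinds of ambient steps represent core steps: `win` entering a receiver, one duel entering another, a room opening `next`, and the opening of a lock. All other steps belong to terminating protocols and leave the represented process unchanged. Appendix A lists the states of these protocols and verifies (I1)–(I4). ∎

## 5. Properties of the Encoding

Let E(P) = ⦇⟦P⟧⦈.

**Theorem 5.1.** *The map E translates the pi-calculus with mixed choice, matching and replication into pure Mobile Ambients, and has the following properties.*

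1. *E(0) = 0, E(P | Q) = E(P) | E(Q), and E((νa)P) = (ν a a\*)E(P).*
2. *Every operator is translated to a context that depends only on that operator and contains each hole once. The size of E(P) is linear in the size of P.*
3. *For every substitution σ of names for names, E(Pσ) = E(P)σ′, where σ′ maps a to σ(a) and a\* to σ(a)\*.*
4. *E(P) ≈ P.*

*Proof.* Items (1)–(3) follow by inspection of Definitions 3.1 and 4.1. For the size, note that the channels in ⟦P⟧ have arity at most four. Item (4) follows from Theorems 3.9 and 4.2 and Lemma 2.7. ∎

**Corollary 5.2.** *E satisfies the five criteria of [Gor10a], with ≈ as the target equivalence.*

*Proof.* Compositionality and name invariance are items (2) and (3). Divergence reflection and success sensitiveness follow from (4).

It remains to check operational correspondence. If P ⇒ P′, then E(P) ⇒ T for some T with T ≈ P′ ≈ E(P′). If E(P) ⇒ T, then P ⇒ P′ for some P′ with T ≈ P′ ≈ E(P′). ∎

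By (2), E extends to contexts. It is fully abstract with respect to translated contexts.

**Corollary 5.3.** *For every pi-calculus context C, we have C[P] ≈ C[Q] if and only if E(C)[E(P)] ≈ E(C)[E(Q)].*

*Proof.* We have E(C)[E(P)] = E(C[P]) ≈ C[P], and likewise for Q. ∎

Peters and Nestmann [PN18] call a compositional encoding *good* if it satisfies operational correspondence, divergence reflection and success sensitiveness, for a target equivalence that is a success-respecting weak reduction bisimulation. By Corollary 5.2, E is good. An encoding *preserves distributability* if every division of a source term into parallel parts is matched by a division of its translation into parts equivalent to their translations.

**Corollary 5.4.** *If P has no replication and P ≡ (νã)(P₁ | … | Pₙ), then*

E(P) ≡ (ν ã ã\*)( E(P₁) | … | E(Pₙ) ).

*Hence the replication-free pi-calculus with mixed choice has a good and distributability-preserving encoding in pure Mobile Ambients.*

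*Proof.* By Theorem 5.1(1)–(3), E preserves every law of ≡ other than the unfolding of replication. ∎

The separation in [PN18] is based on a synchronisation pattern ★, a cycle of five conflicts that Mobile Ambients cannot exhibit. This pattern already occurs without replication, in the parallel composition of the five sums aⱼ⟨b⟩.0 + aⱼ₊₁(x).ωⱼ for j modulo 5. By Corollary 5.4, the absence of ★ does not by itself rule out a good and distributability-preserving encoding. We do not claim that E preserves distributability on terms with replication, since it keeps only two unused copies of each body.

## 6. Conclusions and further work

We have shown that `in`, `out` and `open`, with restriction and replication, suffice to encode the full pi-calculus. Neither communication nor co-capabilities are needed. The encoding is homomorphic for parallel composition and is correct up to weak reduction bisimilarity with success and divergence.

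There are two limitations. The encoding uses reserved names, through which sums that share no source name may come to share a lock. It would be interesting to know whether mixed choice can be encoded without any reserved free name. Also, an arbitrary ambient context can interfere with the protocols, and we have proved full abstraction only for translated contexts. Protecting the protocols against all contexts is left for further work.

## Appendix A. Full proof for Section 4

We prove Theorem 4.2. Throughout, unguarded restrictions are moved to the outside and their names are kept distinct.

### A.1 Reachable states

We describe the components of the states reachable from ⦇P⦈, together with their steps.

**Forwarding.** Let a packet with payload X be addressed to a variable x whose cell holds v. The payload is B(ṽ) or a[in a.next[!out a]], and has no step inside a packet. Put X′ = open go.Go(v) | X. The packet passes through the following states.

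```
F0  msg[in x.open agent.out x.H | X]                      top level
F1  msg[open agent.out x.H | X]                           in x
F2  msg[open agent.out x.H | agent[open go.Go(v)] | X]    in x
F3  msg[out x.H | X′]                                     in x
F4  msg[H | X′]                                           top level
F5  msg[in n.out n.go[] | X′]                             top level
F6  msg[out n.go[] | X′]                                  in n
F7  msg[go[] | X′]                                        top level
```

It then becomes msg[Go(v) | X].

The step to F2 uses the agent of the cell. The step to F5 places n[tok[out n.in x]] at top level. Independently of the packet, this token leaves n, enters x and is opened, which creates a new agent. The visit to n keeps the packet from going elsewhere while the token is still inside it.

Each cell thus has exactly one of the following: an agent, a packet in F2–F4, or a returning token. Any number of packets may wait in F1, but no packet receives two agents.

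**Forming a shell.** A packet addressed to a channel c, with payload B = B(ṽ), has the following steps.

```
   msg[ n[out msg | Z] | in n.( c[out msg.open msg.out n.W] | in c ) | B ]
→  n[Z] | msg[ in n.( c[out msg.open msg.out n.W] | in c ) | B ]
→  n[ Z | msg[ c[out msg.open msg.out n.W] | in c | B ] ]
→  n[ Z | c[open msg.out n.W] | msg[in c | B] ]
→  n[ Z | c[open msg.out n.W | msg[B]] ]
→  n[ Z | c[out n.W | B] ]
→  n[Z] | c[W | B]
```

The capability `in c` is exercised inside the private ambient n, so the packet cannot enter another shell. As long as the shell is at top level, receivers on c may enter it.

**Transactions.** A transaction starts when `win` enters one of the receivers in a shell. Let K = next[out rcv.out m.Rcv(x̃)]. Inside the shell, the selected receiver proceeds as follows.

```
   rcv[!in c | open win.J | win[]]
→  rcv[!in c | m[out rcv] | in m.K]
→  m[] | rcv[!in c | in m.K]
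→  m[ rcv[!in c | K] ]
→  m[ rcv[!in c] | next[out m.Rcv(x̃)] ]
→  m[ rcv[!in c] ] | next[Rcv(x̃)]
```

The ambient m[rcv[!in c]] is inert from now on. The shell opens `next`, leaving Rcv(x̃) | Snd(ṽ). By sorting, the two tuples have the same length.

Suppose that they are x x̃′ and v ṽ′, and let L = next[out x.Rcv(x̃′)]. The next steps are

```
   box[open val.( x[out box.open box.L] | in x )] | val[in box | D(v)]
→  box[open val.( x[out box.open box.L] | in x ) | val[D(v)]]
→  box[ x[out box.open box.L] | in x | D(v) ]
→  x[open box.L] | box[in x | D(v)]
→  x[open box.L | box[D(v)]]
→  x[L | D(v)]
→  x[D(v)] | next[Rcv(x̃′)]
```

During these steps D(v) has no neighbour named `msg` or `tok`, and is idle. The shell opens `next` again, leaving Rcv(x̃′) | Snd(ṽ′). When the tuples are exhausted, d[] | go[] remains.

Let Y consist of d[], the new cells, the inert ambient m, and the receivers that were not selected. These receivers have no step inside the shell, since they have no sibling named c and contain no `win`. The transaction ends with

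```
   n[Z] | c[open go.in n.in bin | go[] | Y]
→  n[Z] | c[in n.in bin | Y]
→  n[ Z | c[in bin | Y] ]
→  n[ bin[open c.out n | c[Y]] ]
→  n[ bin[out n | Y] ]
→  n[] | bin[Y]
```

and finally `open bin` releases Y at top level. Further receivers may join Y until the shell enters n. Each output contributes one `bin` and one `open bin`, so an opener is always available, and all openers are identical.

The receivers that were not selected are now back in their original state, and the continuation can open d. For a replicated input this also releases q[], whose opening creates the next receiver. So a replicated input always has exactly one of the following: q[], an unselected receiver, or a selected receiver whose d has not yet been opened.

**Duels.** An ambient `duel` is nested in another exactly when it has used its capability `in duel`. Its ambient d then has only ancestors named `duel`. It climbs to top level and is opened there. The remaining `!out duel` is inert at top level.

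**Rooms.** A packet addressed to h enters the room and is opened, leaving an ambient a. This ambient can move only into another ambient with the same name. If it does, its ambient `next` climbs to the level of the room. The room opens at most one `next`, and then sends out d. The capability `!out a` acquired by the room is inert, because the room is at top level.

**No other steps.** Cells that have reached top level, and rooms, never move again and are never opened. A room is created together with its name. A continuation with new variables x̃ starts only after d has reached top level, and d arrives there together with their cells. So every variable or room to which a packet is addressed has its ambient at top level.

The active `open` capabilities at top level are those for `bin`, d, q and locks. The active `in` capabilities of top-level ambients are:

- those of packets, for a cell, a room or their own private n;
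- those of tokens, for their cell;
- those of receivers, for their channel;
- those of shells at the end of a transaction, for their own private n;
- those of duels.

The only top-level ambients named by a channel are shells, and a `bin` reaches top level only at the end of its transaction. Hence all top-level redexes are among those described. The contents of all ambients are displayed above, and contain no further redexes. By induction on runs, the description is exhaustive.

### A.2 The represented run

When a transaction starts, we make each value vₖ the parent of the corresponding variable xₖ. Parents are older than their variables. Let ρ map each identifier to the name at the end of its chain of parents.

The *reading* of an ambient run is the parallel composition of the following core processes, with ρ applied and the restricted core names bound.

| Component | Reading |
|---|---|
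| a packet with current address u and payload B(ṽ), or its shell before a transaction starts | u⟨ṽ⟩ |
| a packet with current address u that carries a, or an atom a delivered to the room u | put(u,a) |
| an unselected receiver of a non-replicated input, with its continuation | c(x̃).Q |
| the process !open q.In(…) of a replicated input | !c(x̃).Q |
| a top-level duel, with its continuation | duel.Q |
| a room that has not opened `next`, with its continuation | test h.Q |
| a continuation Q still behind `open d`, after its receiver has been selected, its duel has moved, or its room has opened `next` | Q |
| locks, processes waiting for locks, and success constants | the corresponding core process |

All other components contribute 0. We call the continuations in the seventh row *released*. The reading of the empty run is P, and α records how the reading changes.

### A.3 Verification

**(I1).** When `win` enters a receiver, that receiver is inside a shell named by its channel. So the reading contains an output and an input on that channel. The continuation is released, and the extension of ρ performs the substitution. This is a core communication.

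A duel entering another, and the opening of a lock, give the corresponding core steps, with the same marks. When a room opens `next`, two equal atoms have been delivered to it, so the core test can proceed.

Every other step in A.1 preserves the reading. For forwarding this holds because ρ(x) = ρ(v).

**(I2).** Consider a sequence of steps that represents no core step. No continuation is released and no transaction starts during it. Each of the finitely many released continuations starts at most once. So only finitely many packets, receivers, duels and rooms appear.

Each forwarding takes a packet to an older identifier, so a packet is forwarded finitely often. Forwarding, forming a shell and completing a transaction take finitely many steps each. A receiver enters a shell at most once, plus once for each completed transaction. Each atom enters another at most once, and no duel moves, so the ambients d and `next` climb finitely often. Hence the sequence is finite.

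**(I3).** Consider a stable state. Every packet outside state F1 has a step. If a packet is in F1, then its cell has an agent, a packet in F2–F4 or a returning token, and each of these gives a step. So there are no packets. Likewise there is no half-formed shell, no transaction in progress, no released continuation and no q[].

We check that the reading is stable.

- **Communication.** Every output of the reading is a top-level shell that still contains `win`. Every input has an unselected receiver. That receiver is at top level, since inside a shell it could be selected. An output and an input on the same channel would let it enter a shell.
- **Duels.** Two duels of the reading are sibling ambients, and one could enter the other.
- **Tests.** Suppose that the reading contains a test for h and two copies of put(h,a). Both atoms have been delivered. If neither has moved, one can enter the other. Otherwise some `next` can climb or be opened.
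- **Locks.** An unmarked lock step of the reading is also an unmarked step of the ambient process.

Each case would contradict stability. Since no continuation is released, every `free l` and every `take• l.Q` of the reading is present at top level in translated form. So every marked step of the reading is the image of a marked step.

**(I4).** An unguarded success constant is part of the reading. Conversely, an unguarded success constant of the reading is unguarded in the ambient process unless it lies in a released continuation, and a stable state has none. ∎

## References

[Bor98] M. Boreale. On the expressiveness of internal mobility in name-passing calculi. *Theoretical Computer Science* 195(2), 1998.

[Bro18] L. Brodo. On the expressiveness of π-calculus for encoding mobile ambients. *Mathematical Structures in Computer Science* 28(2), 2018.

[BZ04] N. Busi and G. Zavattaro. On the expressive power of movement and restriction in pure mobile ambients. *Theoretical Computer Science* 322(3), 2004.

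[CG00] L. Cardelli and A. D. Gordon. Mobile ambients. *Theoretical Computer Science* 240(1), 2000.

[CZ07] G. Ciobanu and V. A. Zakharov. Encoding mobile ambients into the π-calculus. In *Perspectives of Systems Informatics*, LNCS 4378, 2007.

[Gor10a] D. Gorla. Towards a unified approach to encodability and separation results for process calculi. *Information and Computation* 208(9), 2010.

[Gor10b] D. Gorla. A taxonomy of process calculi for distribution and mobility. *Distributed Computing* 23(4), 2010.

[LS03] F. Levi and D. Sangiorgi. Mobile safe ambients. *ACM Transactions on Programming Languages and Systems* 25(1), 2003.

[Mil93] R. Milner. The polyadic π-calculus: a tutorial. In *Logic and Algebra of Specification*. Springer, 1993.

[MP05] S. Maffeis and I. Phillips. On the computational strength of pure ambient calculi. *Theoretical Computer Science* 330(3), 2005.

[MS04] M. Merro and D. Sangiorgi. On asynchrony in name-passing calculi. *Mathematical Structures in Computer Science* 14(5), 2004.

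[Nes00] U. Nestmann. What is a "good" encoding of guarded choice? *Information and Computation* 156, 2000.

[Pal03] C. Palamidessi. Comparing the expressive power of the synchronous and asynchronous π-calculi. *Mathematical Structures in Computer Science* 13(5), 2003.

[PN12] K. Peters and U. Nestmann. Is it a "good" encoding of mixed choice? In *FoSSaCS 2012*, LNCS 7213, 2012.

[PN18] K. Peters and U. Nestmann. On the distributability of mobile ambients. In *EXPRESS/SOS 2018*, EPTCS 276, pages 104–121, 2018. Extended version: arXiv:1808.01599.

[PV06] I. Phillips and M. G. Vigliotti. Leader election in rings of ambient processes. *Theoretical Computer Science* 356(3), 2006.

[PV08] I. Phillips and M. G. Vigliotti. Symmetric electoral systems for ambient calculi. *Information and Computation* 206(1), 2008.

[SW01] D. Sangiorgi and D. Walker. *The π-calculus: a Theory of Mobile Processes*. Cambridge University Press, 2001.

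[Vig04] M. G. Vigliotti. *Reduction Semantics for Ambient Calculi*. PhD thesis, Imperial College London, 2004.

[Zim03] P. Zimmer. On the expressiveness of pure safe ambients. *Mathematical Structures in Computer Science* 13(5), 2003.
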